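# Optimal in situ calibration of drifting gates without loss of code distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Syndrome measurements can calibrate gates while a code protects logical information, but they reveal a miscalibration only through the errors it causes. We determine how many such errors are necessary. Consider a Pauli-twirled, low-density syndrome extraction circuit with circuit-level noise $\varepsilon$, whose gates drift by at most $v$ per cycle and may be repeated up to $M$ times. We give a local feedback rule that calibrates all gates at once and raises each fault rate by $O\big(v^{2/3}+(v\varepsilon/M)^{2/5}\big)$, including the cost of probing. We prove that no adaptive protocol does better. For a fixed circuit of distance $d$ and fixed $M$, with drifting gates along a shortest logical operator, the optimal logical error rate is $\Theta\big((\varepsilon+v^{2/3})^{\lceil d/2\rceil}\big)$. The full distance, odd or even, therefore survives exactly when $v=O(\varepsilon^{3/2})$.

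## I. Introduction

A fault-tolerant computer must keep its gates accurate for much longer than its analog controls remain stable. Error correction already produces a stream of data about those gates, and several groups have used it to characterize or retune hardware during operation [1–4]. The errors that carry this information also consume the protection of the code. We ask how much protection must be given up.

Kunjummen and Taylor [5] start from the fact that a distance-$d$ code corrects $n_1$ errors at known sites and $n_2$ others when $n_1+2n_2<d$. They apply a large rotation to one known qubit and tune its angle from decoder outputs. In their guarantee, each qubit under calibration costs one unit of distance. Their feedback loop is demonstrated numerically, assumes perfect syndrome extraction, and requires that no other qubit share the target's syndrome. They leave circuit-level noise and calibration in the rotated surface code open.

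We remove these restrictions for Pauli-twirled circuits by using weak probes of random sign. Theorem 1 gives the smallest possible increase in the physical fault rate, up to constants independent of the code size. Theorem 2 bounds the logical error rate from above and below, accounting for the correlations that feedback creates. All results are analytic.

The closest rigorous work is by Gong and Hu [6], who analyze the approach of Sivak et al. [3] for twirled circuits, also independently of code size. They reach an excess detection rate $\eta$ in $O(\eta^{-2})$ epochs. For drift of speed $v$, at fixed batch size and probe radius, their tracking bound gives an excess $O(v^{1/2})$. Both bounds concern the unprobed controls. For coherent miscalibration we improve them to $O(\eta^{-1})$ cycles and $O(v^{2/3})$, and show that these rates are optimal. Their analysis also covers control-induced dissipation and leakage, which ours does not. Kamen et al. [7] introduced gate repetition into syndrome-based calibration and found numerical gains. We determine the optimal dependence on the repetition depth. Deng [8] proves lower bounds for a different task, identifying a static noise correlation.

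Random perturbation goes back to stochastic approximation [9], and reading it out through nearby detectors appears in [2,3,6,7]. Our lower bounds adapt the testing arguments of bandit optimization [10,11], where the exponent $2/5$ has a counterpart for additive noise [12]. Here the noise depends on the controls, which produces two regimes and the critical speed $\varepsilon^{3/2}$.

## II. Theory of trading added errors for calibration information

We first fix the model, then recall two standard facts and add a lemma.

**Circuit.** A Clifford circuit repeats a cycle of $N$ locations $T$ times. Locations are preparations, gates, idles and measurements on at most two qubits. The run starts in the code space and ends with an ideal round of checks. A *fault* is a nontrivial Pauli error at a location. A *detector* is a parity of measurement outcomes that is fixed in the absence of faults.

The detectors repeat with the cycle and have low density. A location can flip at most $w$ detectors, and a detector can be flipped by at most $w$ locations, all within $w$ consecutive cycles. This covers the usual circuits for surface codes and other quantum LDPC codes. The distance $d$ is the least number of faults that cause a logical error without firing a detector. We write $n=\lceil d/2\rceil$.

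**Gates and noise.** A tunable gate $g$ has controls $u_g\in\mathbb R^k$. Their correct value $\theta_g(t)$ is an unknown sequence, fixed in advance, with
$$|\theta_g(t+1)-\theta_g(t)|\le v .$$
At miscalibration $x=u_g-\theta_g(t)$, the ideal gate is followed by $e^{-iH(x)}$, where
$$H(x)=\sum_{j=1}^k x_jG_j=\sum_P\alpha_P(x)P .$$
The Hermitian generators satisfy $\|G_j\|\le1$. They may depend on $g$ and need not commute or be known.

Every operation also suffers an independent, unknown Pauli channel with error probability at most $\varepsilon$, unaffected by the controls. Each location is Pauli twirled [13] by ideal Paulis. Given the controls, faults are then independent.

For each occurrence of a gate and each detector $D$, define a symmetric matrix by
$$x^{\mathsf T}A_Dx=\sum_{P\text{ flips }D}\alpha_P(x)^2 .$$
We assume every control direction is visible: $\sum_DA_D\succeq\mu I$ for some $\mu>0$. Also $\sum_DA_D\preceq wkI$, since $\sum_P\alpha_P^2\le k|x|^2$.

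**Repetition.** A gate may be applied $m\le M$ times inside one twirl, each time with background noise. Idle noise during this time is counted in $\varepsilon$. When $M>1$, we assume that $M$ ideal applications equal one up to a known Pauli. We also assume that the generators and the background channel are the same in each application and commute with the ideal gate, as for the CZ gates of [7]. No such assumption is needed for $M=1$.

With probability at least $1-m\varepsilon$ no background error occurs. The twirl of $e^{-imH}$ has error probability at most $m^2\sum_P\alpha_P^2$. Hence
$$\Pr[\text{fault}]\le m\varepsilon+km^2|x|^2. \tag{1}$$

An *in situ protocol* chooses all controls and repetition numbers in each cycle as any randomized function of earlier detector outcomes. It knows $\varepsilon,v,w,k,\mu$. Throughout, $C$ and $c$ are positive constants that depend only on $w,k,\mu$ and may change between lines. We write $\|Z\|_q=(\mathbb E|Z|^q)^{1/q}$.

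**Statement 1** (failures come from clusters [14,15]): Call two locations adjacent if they can flip a common detector. If a minimum-weight decoder fails, some connected set of $s\ge d$ locations is at least half faulty. There are at most $NT(ew^2)^s$ connected sets of size $s$.

Proof: Multiply the faults by the correction and split the support into connected components. No component fires a detector. One is logically nontrivial, so it has size $s\ge d$. On that component the correction has no greater weight than the faults, since otherwise it could be shortened. Together they cover the component. The count is the standard bound for graphs of degree at most $w^2$ [15]. ∎

For two bits with means $p,p'$, define the squared Hellinger distance
$$h^2=(\sqrt p-\sqrt{p'})^2+(\sqrt{1-p}-\sqrt{1-p'})^2 .$$

**Statement 2** (adaptive testing): Suppose each step of an experiment either has the same conditional law under two hypotheses or produces a bit. If the conditional distances of these bits satisfy $\sum h^2\le S$ on every record, the two laws of the record have total variation distance at most $\sqrt S$.

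Proof: By backward induction, their Bhattacharyya overlap $F$ is at least the infimum over records of $\prod(1-h^2/2)\ge1-S/2$. Total variation is at most $\sqrt{1-F^2}\le\sqrt S$. ∎

Our lower bounds use the simplest gate in the model. A *reference gate* has $H(x)=xP$ for one Pauli $P$ that commutes with the ideal gate. Its background error is $P$ with probability exactly $\varepsilon$. The $X$ rotation with bit flip noise in [5] is an example. After $m$ applications its fault probability is
$$p=\varepsilon_m+(1-2\varepsilon_m)\sin^2y,\qquad y=m(u-\theta),\qquad \varepsilon_m=\frac{1-(1-2\varepsilon)^m}{2}. \tag{2}$$
If $M\varepsilon\le1/4$, then $\max\{\varepsilon,m\varepsilon/2\}\le\varepsilon_m\le1/4$. We call $\xi=p-\varepsilon\ge0$ the *excess*.

**Lemma 1** (information costs errors): Let $M\varepsilon\le1/4$ and $|\theta-\theta'|\le\delta\le1/M$. For any $u$ and $m\le M$, the fault bits of a reference gate under $\theta$ and $\theta'$ satisfy
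$$h^2\le M^2\delta^2,\qquad h^2\le\frac{2(\xi+\xi')}{B},\qquad B=\max\Big\{1,\frac{\varepsilon}{M\delta^2}\Big\}. \tag{3}$$
If $|\theta-\theta'|=\delta$, then also $\xi+\xi'\ge\delta^2/10$.

Proof: Background flips cannot increase $h^2$. Thus
$$h^2\le(|\sin y|-|\sin y'|)^2+(|\cos y|-|\cos y'|)^2\le(y-y')^2\le M^2\delta^2 .$$
Next, $h^2\le2|p-p'|\le2(\xi+\xi')$. Since $\xi\ge(1-2\varepsilon_m)\sin^2y$, we also have
$$(p-p')^2=(1-2\varepsilon_m)^2(\sin y-\sin y')^2(\sin y+\sin y')^2\le2m^2\delta^2(\xi+\xi').$$
Both probabilities lie in $[\varepsilon_m,1-\varepsilon_m]$, so
$$h^2\le\frac{(p-p')^2}{2\varepsilon_m}\le\frac{2M\delta^2(\xi+\xi')}{\varepsilon}.$$
This proves (3). Finally, if $|y-y'|=m\delta$,
$$\xi+\xi'\ge\tfrac12\big[1-\cos(y+y')\cos(m\delta)\big]\ge\sin^2(\delta/2)\ge\delta^2/10. \qquad ∎$$

## III. Gate-specific information in detector counts

We now construct probes that attain the exchange rate of Lemma 1 on all gates at once. Fix a small constant $r\le1/2$, specified in the proofs below. Choose a target accuracy $\sigma$ and a probing budget $b$ with
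$$M\varepsilon\le r^2,\qquad M\sigma\le r,\qquad \sigma^2\le b\le\varepsilon+\sigma^2. \tag{4}$$
Define the probe amplitude $a$ and probability $f$ by
$$a^2=\frac{\varepsilon}{M}+\sigma^2,\qquad f=\frac{b}{M^2a^2}\le1. \tag{5}$$

From now on $u_g$ denotes the nominal controls, and $x_g(t)=u_g-\theta_g(t)$. Independently for each gate and cycle, we do the following:

- With probability $1-f$, apply the gate once at $u_g$ and set $z_t=0$.
- With probability $f$, draw $z_t$ uniformly from the signed unit vectors $\pm e_1,\dots,\pm e_k$. Apply the gate $M$ times at $u_g+az_t$.

Averaging (1) and using $fM\varepsilon\le b$ gives
$$\Pr[\text{fault at }g]\le\varepsilon+C\big(b+|x_g|^2+b|x_g|^2/a^2\big). \tag{6}$$

Let $Y_t$ count the fired detectors among those that $g$ can flip in cycle $t$. The *neighbors* of $g$ are the at most $w^2$ gates that share a detector with it, including $g$ itself.

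**Lemma 2** (signed response): Suppose the nominal controls are fixed within $w$ cycles of $t$. Suppose that in those cycles every neighbor of $g$ has miscalibration at most $X\le2r/M$. For sufficiently small $r$,
$$\mathbb E[z_tY_t]=\frac{2b}{ka}\Big[A_tx_g(t)+O\big(r|x_g(t)|\big)\Big],\qquad \frac\mu2I\preceq A_t\preceq wkI, \tag{7}$$
$$\mathbb E|z_tY_t|^2\le Cb\,(1+X^2/a^2). \tag{8}$$
The constants do not depend on $r$.

Proof: By (1), each location affecting $Y_t$, probed or not, has fault probability at most $CM^2(a^2+X^2)\le Cr^2$. Since $Y_t\le w$, a union bound gives $\mathbb E|z_tY_t|^2\le CfM^2(a^2+X^2)$. This is (8).

Fix a detector $D$ counted by $Y_t$. A fault at $g$ flips $D$ exactly when it anticommutes with a certain Pauli $Q$. Work on the real space of Hermitian operators with the normalized trace inner product. Conjugation by $e^{-iH(x)}$ is an orthogonal map $\mathcal U_x$, with transpose $\mathcal U_{-x}$. The background channel $\mathcal N$ is a symmetric contraction with eigenvector $Q$, and $\|\mathcal N-I\|\le2\varepsilon$.

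Twirling preserves diagonal entries in the Pauli basis. By independence, for $z\ne0$ and $x=x_g(t)$,
$$\mathbb E[(-1)^D\mid z_t=z]=\kappa_D\,\varphi(x+az),\qquad \varphi(y)=\langle Q,(\mathcal N\mathcal U_y)^MQ\rangle .$$
The factor $\kappa_D$ comes from the other locations and does not depend on $z$. It lies in $[1-Cr^2,1]\subseteq[1/2,1]$ for small $r$.

The function $\varphi$ is even. To see this, replace the leftmost $\mathcal N$ by its eigenvalue on $Q$. Transposing the remaining product $\mathcal U_y\mathcal N\cdots\mathcal N\mathcal U_y$ changes $y$ to $-y$.

Without background noise, $\varphi(y)=1-2M^2y^{\mathsf T}A_Dy+O(M^3|y|^3)$. Derivatives of $\mathcal U_y$ up to third order are bounded by $C$, by Duhamel's formula. The product rule then bounds third derivatives of $\varphi$ by $CM^3$. It also shows that replacing all $M$ copies of $\mathcal N$ by $I$ changes second derivatives by at most $CM^3\varepsilon$. For $|y|\le a+|x|\le4r/M$, it follows that
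$$\|\nabla^2\varphi(y)+4M^2A_D\|\le CM^2(M\varepsilon+M|y|)\le CM^2r .$$
Because $\nabla\varphi$ is odd,
$$
\begin{aligned}
\varphi(x+ae_j)-\varphi(x-ae_j)&=\int_0^a\!\!\int_{-1}^1 e_j^{\mathsf T}\nabla^2\varphi(se_j+\lambda x)\,x\;d\lambda\,ds\\
&=-8aM^2\big[(A_Dx)_j+O(r|x|)\big].
\end{aligned}
$$
Each signed unit vector has probability $f/2k$, and $D=(1-(-1)^D)/2$. Summing over detectors and using $fM^2a=b/a$ gives (7), with $A_t=\sum_D\kappa_DA_D$. ∎

The other gates enter (7) only through the positive factors $\kappa_D$. Two gates with identical syndromes are separated by their independent probe signs. This removes the ambiguity caused by the weight-two stabilizers of the rotated surface code in [5].

## IV. Filtering to track drifting gates

Choose a moment order $q\ge2$ and a large constant $K\ge2w$. Divide time into epochs of $3L$ cycles, where
$$L=\Big\lceil\frac{Kqa^2}{b\sigma^2}\Big\rceil\ge Kq. \tag{9}$$
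Nominal controls stay fixed during an epoch. At its end, every gate makes the update
$$u_g\leftarrow u_g-\frac{Z_g}{wk},\qquad Z_g=\frac{ka}{2bL}\sum_{t\,\in\,\text{middle third}}z_tY_t. \tag{10}$$
Because only the middle third is used, the new controls are determined at least $L-w$ cycles before they take effect. We will need this delay in Section V.

Let $x_g^{(j)}$ be the miscalibration at the start of epoch $j$. Let $\Lambda_j$ be the event that $|x_g^{(i)}|\le r/M$ for all $g$ and all $i\le j$, with $\Lambda_{-1}$ certain. Define
$$R_j=\max_g\big\|x_g^{(j)}\mathbf 1_{\Lambda_{j-1}}\big\|_q .$$
We call the drift *confined* if each $\theta_g(t)$ stays in a known ball of radius $r/2M$. In that case we keep $u_g$ in the ball by projection. This cannot increase $|x_g|$, and it makes every $\Lambda_j$ certain.

**Lemma 3** (contraction): Put $\gamma=\mu/(6wk)$. There are constants $r,K$ and $C_1\ge1$, depending only on $w,k,\mu$, such that (4) and $3Lv\le\sigma$ imply
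$$R_{j+1}\le(1-\gamma)R_j+C_1\sigma. \tag{11}$$

Proof: Condition on a history before epoch $j$ for which $\Lambda_j$ holds. Write $x=x_g^{(j)}$, and let $X_0$ be the sum of $|x_{g'}^{(j)}|$ over the neighbors of $g$. The drift during the epoch is at most $\sigma$. Lemma 2 therefore applies with $X\le X_0+\sigma$, and gives
$$\mathbb EZ_g=\bar Ax+O(r|x|+\sigma),\qquad \tfrac\mu2I\preceq\bar A\preceq wkI .$$
Since $\|I-\bar A/(wk)\|\le1-3\gamma$, a small enough $r$ ensures
$$|x-\mathbb EZ_g/(wk)|\le(1-2\gamma)|x|+C\sigma .$$

The terms $z_tY_t$ are bounded by $w$. Those with $t$ in one residue class modulo $2w$ depend on disjoint cycles and are independent. We use the moment form of Bernstein's inequality [16]: a sum of independent centered variables, bounded by $W$ and with total variance $V$, has $q$-norm $O(\sqrt{qV}+qW)$. Apply it to each class and coordinate. By (8), (9) and $\sigma\le a$,
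$$\|Z_g-\mathbb EZ_g\|_q\le\frac{Ca}{bL}\Big[\sqrt{qLb}\,\Big(1+\frac{X_0}{a}\Big)+q\Big]\le\frac{C}{\sqrt K}(\sigma+X_0).$$

The conditional $q$-norm of $x_g^{(j+1)}$ is thus at most $(1-2\gamma)|x|+C\sigma+CX_0/\sqrt K$. Multiply by $\mathbf 1_{\Lambda_j}$ and take the $q$-norm over histories. We have $\|X_0\mathbf 1_{\Lambda_j}\|_q\le w^2R_j$. Choosing $K$ with $Cw^2/\sqrt K\le\gamma$ proves (11). ∎

**Theorem 1** (the price of calibration): Let $v>0$ and
$$\Delta(v)=v^{2/3}+(v\varepsilon/M)^{2/5},$$
and suppose $M\varepsilon\le c$ and $M^2\Delta\le c$.

(i) For confined drift and initial errors $|x_g|^2\le\Delta$, rule (10) keeps the fault probability of every location in every cycle at most $\varepsilon+C\Delta$.

(ii) Suppose the circuit contains a reference gate and $T\ge6\sqrt\Delta/v$. For every in situ protocol, some confined drift makes that gate's time-averaged fault probability at least $\varepsilon+c\Delta$. This holds even if the protocol starts perfectly calibrated and is told every past fault.

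Proof: (i) Take $b=\sigma^2=C_0\Delta(qv)$ with $C_0^{3/2}=12K$. Then $\sigma^5\ge12Kqv\varepsilon/M$ and $\sigma^3\ge12Kqv$, so
$$3Lv\le\frac{6Kqv(\varepsilon/M+\sigma^2)}{\sigma^4}\le\sigma .$$
Lemma 3 gives $R_j\le R_0+C_1\sigma/\gamma\le C\sigma$. Set $q=2$ and average (6).

(ii) Put $\delta^2=\max\{v^{2/3},(v\varepsilon/M)^{2/5}\}\ge\Delta/2$ and $\ell=\lceil\delta/v\rceil\le2\delta/v$. With $B$ as in (3), we have $\delta^3\le vB$, and hence $\ell\delta^2\le2B$.

Divide time into blocks of $3\ell$ cycles. In each block let $\psi(t)$ rise linearly from $0$ to $\delta/2$ over $\ell$ cycles, stay there for $\ell$ cycles, and return to $0$. Give the reference gate the drift $\pm\psi$, with an independent fair sign for each block. No other gate drifts.

Fix a block and its prior history. Along any record, let $\xi_t^\pm$ be the excess that the chosen controls would have under each sign. Set $S=\ell\delta^2/16\le B/8$. Stop in the first cycle for which the running sum of $\xi_t^++\xi_t^-$ reaches $S$, after the controls are chosen but before the faults occur. This always happens within the block, since the plateau contributes at least $\ell\delta^2/10$ by Lemma 1.

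The faults observed before stopping have $\sum h^2\le2S/B\le1/4$. By Statement 2, the laws $P_\pm$ of the stopped record satisfy $\int\min(dP_+,dP_-)\ge1/2$. Summing through the stopping cycle,
$$\mathbb E_+\sum_t\xi_t^++\mathbb E_-\sum_t\xi_t^-\ge\int\sum_t(\xi_t^++\xi_t^-)\,\min(dP_+,dP_-)\ge S/2 .$$
Averaged over its sign, each block therefore has expected excess at least $S/4$, or $\delta^2/192$ per cycle. Complete blocks fill at least half the run, and some fixed sequence of signs does at least as badly as the average. ∎

Confinement can be dropped from (i) at logarithmic cost. Markov's inequality bounds the probability that any $\Lambda_j$ fails by $NT(CM\sigma/r)^q$. With $q=2+\log(NT/\eta)$ and $M^2\Delta(qv)\le c$, part (i) thus holds with $\Delta(qv)$ outside an event of probability $\eta$.

Theorem 1 also shows what repetition can achieve. It lowers the optimal excess as $M^{-2/5}$ until $M$ is of order $\varepsilon/v^{2/3}$, and gives no further gain in scaling beyond that.

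For comparison with [6], we can ask only for the accuracy of the nominal controls. Their excess detection rate is $O(\max_g\mathbb E|x_g|^2)$.

**Corollary** (optimal accuracy): Let $M=1$, $\varepsilon\le r^2$ and $v\le c$, and let the drift be confined. From any start in the ball, static gates reach $\mathbb E|x_g|^2\le\eta$ in $O(1/\eta)$ cycles. Drifting gates reach and maintain $\mathbb E|x_g|^2=O(v^{2/3})$. Neither rate can be improved by any protocol with fixed $M$.

Proof: Take $q=2$ and $b=a^2$, so that $L=\lceil2K/\sigma^2\rceil$. Use $\sigma_i=2^{-i}r$ for $J$ epochs each, where $(1-\gamma)^J\le1/4$. By (11) and induction, stage $i$ starts with $R\le4C_1\sigma_i/\gamma$. The stage lengths grow geometrically, which gives the static bound. Under drift, stop halving at the last stage with $\sigma_i^3\ge12Kv$.

Conversely, by the first bound in (3) and Statement 2, distinguishing two static values a distance $\delta$ apart requires $\Omega(1/(M^2\delta^2))$ cycles. Under drift, use the paths $\pm\psi$ with $\delta^3=v/(24M^2)$. A whole block then has $\sum h^2\le3\ell M^2\delta^2\le1/4$. Any estimate on the plateau therefore errs by at least $\delta/2$ with probability at least $1/4$. ∎

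## V. Application to logical memory

Small average fault rates do not by themselves imply a small logical error rate. Feedback correlates the faults, because one bad estimate affects a whole epoch. We control these correlations using higher moments and the delay in (10).

For the converse, say that the circuit has a *drifting logical operator* if each cycle contains $d$ reference gates whose faults together flip a fixed logical observable and fire no detector. An example is a full-distance surface code circuit with an $X$ rotation on each data qubit between rounds.

**Theorem 2** (closed-loop logical error): Let $v>0$ and $n=\lceil d/2\rceil$.

(i) Suppose that initially $|x_g|^2\le\varepsilon+v^{2/3}$. For every drift of speed at most $v$, confined or not, rule (10) with $M=1$ and minimum-weight decoding achieves
$$P_{\rm fail}\le NT\,\Big[C\big(\varepsilon+(dv)^{2/3}\big)\Big]^{n}. \tag{12}$$

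(ii) Suppose there is a drifting logical operator, $M\varepsilon\le1/4$, $24dM^2v^2\le1$ and $T\ge3v^{-2/3}$. For every in situ protocol and every decoder, some drift of speed at most $v$, starting from perfect calibration, gives
$$P_{\rm fail}\ge\frac1{36}\min\big\{1,\;T(\rho/2)^n\big\},\qquad \rho=\varepsilon+\frac{1}{320d^2}\Big(\frac{v}{24dM^2}\Big)^{2/3}. \tag{13}$$

Proof of (i): Take $q=4n$, $\sigma^3=6Kqv$ and $b=a^2=p$, where $p=\varepsilon+\sigma^2$. We may assume $p$ is below a small constant, since otherwise (12) is trivial for large $C$. Then (4) holds and $3Lv\le\sigma$, so Lemma 3 gives $R_j\le C\sqrt p$.

Let $\Gamma_j$ be the event that $|x_g^{(i)}|\le p^{1/4}$ for all $g$ and all $i\le j$. For small $p$ we have $\Gamma_j\subseteq\Lambda_j$. Applying Markov's inequality at the first violation,
$$\Pr[\text{some }\Gamma_j\text{ fails}]\le NT\,\frac{(C\sqrt p)^{4n}}{p^{n}}= NT(C^4p)^n .$$

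Call a fault in epoch $j$ *marked* if $\Gamma_j$ holds. Given the earlier cycles, the faults in a cycle are independent. By (6), each location has a marked fault with probability at most
$$C\big(p+|x_g^{(j)}|^2\big)\mathbf 1_{\Gamma_j}, \tag{14}$$
where $x_g=0$ at untuned locations. This quantity is at most $C\sqrt p$ always, and its $n$-norm is at most $Cp$. We now bound the clusters of Statement 1 in two ranges.

*Clusters of size $s>4n$.* By successive conditioning, any given $i$ locations all have marked faults with probability at most $(C\sqrt p)^i$. These clusters contribute at most
$$NT\sum_{s>4n}(2ew^2)^s(C\sqrt p)^{s/2}\le NT(Cp)^n .$$

*Clusters of size $d\le s\le4n$.* Such a cluster contains at least $n$ faults and spans at most $4nw\le L-w$ cycles. Because of the delay, all nominal controls and events $\Gamma_j$ relevant to that span are determined before it begins. Given that history, its faults are independent. Hölder's inequality applied to (14) bounds the probability of any given $n$ marked faults by $(Cp)^n$. These clusters contribute at most
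$$NT\sum_{s\le4n}(2ew^2)^s(Cp)^n ,$$
which is again at most $NT(Cp)^n$ after enlarging $C$.

Adding the three contributions proves (12). ∎

Proof of (ii): Use the profile $\psi$ from Theorem 1 with $\delta^3=v/(24dM^2)$ and $\ell=\lceil\delta/v\rceil$. The hypotheses give $v\le\delta\le1/M$ and $T\ge3\ell$. In each block, give the $d$ gates drifts $\theta_i=\tau_i\psi$, with the $\tau_i$ independent and uniform on $[-1,1]$. Call a cycle *good* if all $d$ fault probabilities lie in $[\rho,1-\rho]$.

We first show that many cycles are good. Fix the history before a block, and compare the true experiment with one that has no drift in this block. For every $\tau$, (3) gives
$$\sum h^2\le3\ell dM^2\delta^2/4\le1/16 .$$
The joint law of $\tau$ and the record is thus within total variation $1/4$ of a law in which the controls are independent of $\tau$.

Under that second law, in a plateau cycle and given the controls, $y_i=m_i(u_i-\theta_i)$ is uniform on an interval of length between $\delta$ and $1$. It lies within $\delta/8d$ of a multiple of $\pi/2$ with probability at most $1/4d$. Otherwise (2) gives
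$$\min(p_i,1-p_i)\ge\varepsilon+\tfrac12\sin^2(\delta/8d)\ge\rho .$$
Under the true law, each plateau cycle is therefore good with probability at least $1/2$. The expected number of good cycles is at least $T/12$.

In a good cycle, generate each of the $d$ faults as the sum modulo two of two independent bits. The first is hidden and has mean $\rho$, and the second has mean $(p_i-\rho)/(1-2\rho)$. Tell the decoder the drift, the controls, all other faults, all second bits, and each hidden $d$-bit string up to complementation. This determines all detectors, so it can only help.

Complementing a hidden string flips the logical observable. It changes no detector and hence no later control. Given the revealed data, the choices between a string and its complement are therefore independent across cycles.

Let $\beta_t\le1/2$ be the conditional probability of the less likely choice, with $\beta_t=0$ outside good cycles. The decoder must guess the parity of these choices. Its least possible error probability is
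$$P_*=\tfrac12\mathbb E\Big[1-\prod_t(1-2\beta_t)\Big]=\sum_t\mathbb E\Big[\beta_t\prod_{s<t}(1-2\beta_s)\Big].$$
Given the drift, the past and the controls, the mean of $\beta_t$ in a good cycle is a fixed number $\bar\beta$. It is the sum, over complementary pairs of strings, of the smaller probability. A string of weight $n$ shows that
$$\bar\beta\ge\rho^n(1-\rho)^{d-n}\ge(\rho/2)^n .$$
Also $\mathbb E[1-\prod_{s<t}(1-2\beta_s)]\le2P_*$. Hence $P_*\ge\bar\beta\,(T/12-2TP_*)$, which implies $P_*\ge\min\{1,T\bar\beta\}/36$. Some fixed drift does at least as badly as the average. ∎

With $\rho=\varepsilon$ every cycle is good, so that version of (13) holds for every $T$. Now fix $M$ and a circuit with $d\ge3$ and a drifting logical operator. As $\varepsilon,v\to0$, the two bounds give the optimal worst-case failure rate per cycle:
$$\Theta\Big(\big(\varepsilon+v^{2/3}\big)^{\lceil d/2\rceil}\Big).$$
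If $v=O(\varepsilon^{3/2})$, all gates can be calibrated together with the same power of $\varepsilon$ as on perfectly calibrated hardware. The decoder needs no information about the probes. If $v=\varepsilon^\alpha$ with $0<\alpha<3/2$, the best possible power falls to $(2\alpha/3)\lceil d/2\rceil$. Updating the decoder's priors cannot prevent this, since the decoder in the converse is told the drift.

## VI. Outlook

We have determined the cost of calibrating coherent gate errors from syndromes in twirled circuits. For $v\ll\varepsilon^{3/2}$, the added fault rate is a vanishing fraction of the background and no extra distance is needed. For $v\gg\varepsilon^{3/2}$, every protocol in the model suffers an excess that dominates the background.

Some questions remain. The bounds (12) and (13) agree in their dependence on $\varepsilon$ and $v$ but not on $d$. In particular, they do not establish a threshold for unconfined drift at fixed $v$ as $d\to\infty$. The upper bounds assume ideal twirling and exclude leakage and crosstalk between different gates.

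The lower bounds concern protocols that adjust and repeat the gates of a fixed circuit. Spare qubits or gauge qubits, the latter suggested for calibration in [5], could accumulate a phase over many cycles and fall outside this model. It would be useful to know how much faster a drift they can track for a given qubit overhead.

## References

[1] J. Combes et al., *In-situ characterization of quantum devices with error correction*, arXiv:1405.5656.

[2] J. Kelly et al., *Scalable in situ qubit calibration during repetitive error detection*, Phys. Rev. A **94**, 032321 (2016).

[3] V. Sivak et al., *Reinforcement learning control of quantum error correction*, arXiv:2511.08493.

[4] A. B. Magann, N. E. Miller, R. Blume-Kohout, P. Maunz and K. C. Young, *Fast-feedback protocols for calibration and drift control in quantum computers*, arXiv:2512.07815.

[5] J. Kunjummen and J. M. Taylor, *In situ calibration of unitary operations during quantum error correction*, arXiv:2511.01080.

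[6] W. Gong and H.-Y. Hu, *Provably efficient self-calibrating quantum fault tolerance*, arXiv:2608.05686.

[7] A. T. Kamen, A. Sanford, F. T. Chong, A. J. Goldschmidt and S. Dangwal, *Syndrome-based calibration using gate-error amplification*, arXiv:2611.25579.

[8] X.-H. Deng, *Preparation changes the cost of calibration for quantum control*, arXiv:2609.30910.

[9] J. C. Spall, *Multivariate stochastic approximation using a simultaneous perturbation gradient approximation*, IEEE Trans. Autom. Control **37**, 332 (1992).

[10] O. Shamir, *On the complexity of bandit and derivative-free stochastic convex optimization*, COLT (2013).

[11] O. Besbes, Y. Gur and A. Zeevi, *Non-stationary stochastic optimization*, Oper. Res. **63**, 1227 (2015).

[12] X. Liu, D. Baudry, J. Zimmert, P. Rebeschini and A. Akhavan, *Non-stationary bandit convex optimization: a comprehensive study*, arXiv:2506.02980.

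[13] J. J. Wallman and J. Emerson, *Noise tailoring for scalable quantum computation via randomized compiling*, Phys. Rev. A **94**, 052325 (2016).

[14] A. A. Kovalev and L. P. Pryadko, *Fault tolerance of quantum low-density parity check codes with sublinear distance scaling*, Phys. Rev. A **87**, 020304(R) (2013).

[15] D. Gottesman, *Fault-tolerant quantum computation with constant overhead*, Quantum Inf. Comput. **14**, 1338 (2014).

[16] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Chapter 2.
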